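\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Esh}{\mathcal{E}_{\mathrm{sh}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rfin}{\mathcal{R}_{\mathrm{finite}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{I}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sharp rates in the vanishing inertia limit]{Sharp rates in the vanishing inertia limit of finite dimensional rate-independent systems}
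\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rate-independent systems with time-dependent dissipation and a possibly translation invariant energy, approximated by dynamic evolutions with inertia of order $\eps^2$ and viscosity of order $\eps$. We remove two hypotheses from the convergence theorem of Gidoni and Riva, and show that the limit is always a differential solution. For regular data we then determine the optimal order of convergence. For coercive energies it is $\eps$ without viscosity and $\eps^{4/5}$ with viscosity. For translation invariant energies, the corresponding orders for the shape are $\eps^{2/3}$ and $\eps^{1/2}$. None of the four exponents can be improved, even for quadratic energies, smooth loads and autonomous dissipation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}\label{sec:intro}

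A rate-independent model is meant to describe a mechanical system which is loaded so slowly that its inertia plays no role. To justify it, one has to show that the solutions of
\begin{equation}\label{eq:intro_dyn}
\eps^2\M\ddot x^\eps(t)+\eps\V\dot x^\eps(t)+\partial_v\RR(t,\dot x^\eps(t))+D_x\EE(t,x^\eps(t))\ni0
\end{equation}
are close, when the loading rate $\eps$ is small, to those of
\begin{equation}\label{eq:intro_stat}
\partial_v\RR(t,\dot x(t))+D_x\EE(t,x(t))\ni0 .
\end{equation}
Here $\M$ and $\V$ are the mass and viscosity operators, $\EE$ is the stored energy and $\RR$ is a one-homogeneous dissipation potential. We refer to \cite{MR} for the general theory of \eqref{eq:intro_stat}.

The results on this limit are of two kinds. Those of the first kind rest on compactness and concern subsequences. Our starting point is the theorem of Gidoni and Riva \cite{GR}, set in finite dimension, in which $\RR$ may depend on time and constrain the velocity, $\V$ may vanish, and $\EE$ is uniformly convex only in a \emph{shape} variable $\pi x$. They obtain uniform convergence to an energetic solution, provided that $\EE$ is quadratic or $\partial_t\EE$ is uniformly continuous in time. The limit is shown to solve \eqref{eq:intro_stat} almost everywhere if, moreover, $\RR$ is autonomous or the constraint satisfies a geometric condition. Riva, Scilla and Solombrino later treated nonconvex energies \cite{RSS1} and infinite dimensional problems \cite{RSS2}. The second paper also covers convex energies, for autonomous finite dissipation, coercive $\EE$ and positive definite $\V$. See also \cite{DMS} for perfect plasticity.

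Results of the second kind are quantitative. The closest to ours is due to Mielke, Petrov and Martins \cite{MPM}, who work in Hilbert spaces with a quadratic coercive energy, autonomous dissipation and no viscosity. They bound $\eps\ddot x^\eps$ by means of difference quotients and regard inertia as a perturbation of the load, which leads to an error of order $\eps^{1/2}$. Scalar examples, on the other hand, only exclude orders better than $\eps$. We know of no earlier rate for nonquadratic or noncoercive energies, or for time-dependent dissipation.

Our contribution is twofold. First, we prove the theorem of \cite{GR}, with its strongest conclusion, without either of the two additional hypotheses (Theorem~\ref{thm:A}). Second, for regular data we find the optimal order of the uniform error in the shape (Theorems~\ref{thm:B} and~\ref{thm:C}):
\begin{center}
\renewcommand{\arraystretch}{1.35}
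\begin{tabular}{l|cc}
 & $\V=0$ & general $\V$\\ \hline
coercive energy & $\eps$ & $\eps^{4/5}$\\
translation invariant energy & $\eps^{2/3}$ & $\eps^{1/2}$
\end{tabular}
\end{center}
The upper bounds allow nonquadratic energies and time-dependent dissipation, and they require no smoothness or polyhedrality of $\RR$ in the velocity. They extend to all absolutely continuous loads, through a modulus of continuity. Each entry of the table is attained, up to a logarithmic factor, by one fixed system with quadratic energy and autonomous dissipation. Note that for coercive energies viscosity can slow the convergence down.

A gain from order $1/2$ to order $1$ is known for implicit time discretizations, both of gradient flows \cite{Rul,Sav,NSV} and of rate-independent systems \cite{Bar,MS}. From that literature we borrow two ideas: to exploit nonnegative convexity gaps which the plain monotonicity estimate discards, and to use half a derivative of regularity of the velocity, as in \cite{Sav}. Our stability estimate is a variant of the uniqueness argument of \cite{MT}. The difficulty specific to \eqref{eq:intro_dyn} is that $\dot x^\eps$ may perform undamped oscillations of order one, at frequencies of order $1/\eps$. We deal with them by averaging forces and velocities against two \emph{different} kernels, both nonnegative and band-limited. Nonnegativity preserves the variational inequality, the spectral cut-off removes the oscillations, and the difference between the kernels produces a coercive term in the velocity error.

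\subsubsection*{The motivating model}
A soft crawler \cite{Gid,GR} is a chain of masses, joined by actuated springs and subject to dry friction with controllable coefficients. Its energy depends only on the lengths of the links, so it is not coercive. The ratio of inertial to frictional forces is proportional to $\eps^2$. Our estimates bound, in terms of this ratio, the error in the shape and in the dissipated energy that is made by adopting the quasistatic model.

\subsubsection*{Summary}
Section~\ref{sec:setting} contains the assumptions and the statements. Sections~\ref{sec:dyn} and~\ref{sec:quasi} provide a priori estimates for the dynamic and the quasistatic problem. The limit and its rate are studied in Section~\ref{sec:limit}. In Section~\ref{sec:examples} we return to crawlers and construct the examples showing optimality.

\section{Setting of the problem and main results}\label{sec:setting}

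Let $X$ and $Z$ be Euclidean spaces, identified with their duals, and let $\pi\colon X\to Z$ be linear and surjective. We speak of the \emph{coercive case} when $\dim Z=\dim X$. The norm of $L^p$ in time is denoted by $\|\cdot\|_p$, and $\Delta_sf:=f(\cdot+s)-f$.

\subsection*{Mass and viscosity}
The linear operator $\M\colon X\to X$ is symmetric and positive definite. The linear operator $\V\colon X\to X$ is positive semidefinite and need not be symmetric. We write $|v|_\M^2=\scal{\M v}{v}$ and $|v|^2_\V=\scal{\V v}{v}$, and $|\V|$ for the operator norm.

\subsection*{The elastic energy}
We take $\EE(t,x)=\Esh(t,\pi x)$, with $\Esh\colon[0,T]\times Z\to[0,+\infty)$. The basic hypotheses of \cite{GR} are:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} $\Esh(\cdot,z)$ is absolutely continuous for each $z$;
\item\label{E2} $\Esh(t,\cdot)-\frac\mu2|\cdot|^2$ is convex for each $t$, where $\mu>0$ is fixed;
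\item\label{E3} $D_z\Esh$ exists and is continuous on $[0,T]\times Z$;
\item\label{E4} $|\partial_t\Esh(t,z)|\le\gamma(t)\,\Theta(\Esh(t,z))$ for a.e.\ $t$ and all $z$, where $\gamma\in L^1(0,T)$ and $\Theta$ is positive, continuous and nondecreasing, with $\int_1^{\infty}\dd r/\Theta(r)=+\infty$;
\item\label{E5} on each ball of $Z$, for a.e.\ $t$, the map $\partial_t\Esh(t,\cdot)$ is Lipschitz with a constant $\eta(t)$, where $\eta\in L^1(0,T)$ depends on the ball.
\end{enumerate}
The divergence of the integral in \ref{E4} is tacitly used in the Gr\"onwall lemma of \cite{GR}, so we have made it explicit. For the rates we need more smoothness in space:
\begin{enumerate}[label=\textup{(W)}]
\item\label{W} $\Esh(t,z)=W(u(t),z)$, where the \emph{load} $u$ belongs to $AC([0,T];\R^d)$, and $W\in C^2(\R^d\times Z;[0,+\infty))$ has locally Lipschitz second derivatives and satisfies $D_z^2W\ge\mu\Id$ and $|D_uW|\le c(1+W)$, for some $\mu,c>0$.
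\end{enumerate}
This implies \ref{E1}--\ref{E5}, and it includes all the quadratic energies $\frac12\scal{\mathbb A(z-u(t))}{z-u(t)}$ considered in \cite{GR}. We extend $u$ to $\R$ by constants and set
\[
m(r):=r+\sup_{0<s\le r}\|\Delta_s\dot u\|_{L^1(\R)} .
\]
We always have $m(r)\to0$ as $r\to0$, and $m(r)\le Cr$ if $\dot u$ has bounded variation.

\subsection*{The dissipation potential}
As in \cite{GR}, we assume throughout:
\begin{enumerate}[label=\textup{(R)}]
\item\label{R} $\RR(t,v)=\Rfin(t,v)$ for $v\in K$ and $\RR(t,v)=+\infty$ otherwise, where $K\subseteq X$ is a nonempty closed convex cone. The function $\Rfin(t,\cdot)$ is convex and positively one-homogeneous, and there are $\alpha^*\ge\alpha_*>0$ and $\rho\in L^1(0,T)$ such that, for all $v\in X$ and $s\le t$,
\[
\alpha_*|v|\le\Rfin(t,v)\le\alpha^*|v|,\qquad|\Rfin(t,v)-\Rfin(s,v)|\le|v|\int_s^t\rho\dd\tau .
\]
\end{enumerate}
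For the rates we add semiconcavity in time, which is trivial for autonomous potentials:
\begin{enumerate}[label=\textup{(S)}]
\item\label{S} $\rho$ is bounded, and there is a convex Lipschitz function $k\colon[0,T]\to\R$ such that $t\mapsto\RR(t,v)-k(t)|v|$ is concave for every $v\in K$.
\end{enumerate}

\subsection*{The dynamic and the quasistatic problem}
A \emph{dynamic solution} is a function $x^\eps\in W^{2,1}(0,T;X)$ which satisfies \eqref{eq:intro_dyn} a.e.\ and takes given initial data $x^\eps(0)=x_0^\eps\in X$ and $\dot x^\eps(0)=x^\eps_1\in K$. A \emph{quasistatic solution} (a differential solution, in the language of \cite{GR}) is a function $x\in AC([0,T];X)$ which satisfies \eqref{eq:intro_stat} a.e., with $x(0)=x_0$. We always assume that
\begin{equation}\label{eq:stable0}
-D_x\EE(0,x_0)\in\partial_v\RR(0,0),
\end{equation}
and we measure the preparation of the initial data by
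\[
d_\eps:=|x_0^\eps-x_0|+\eps|x_1^\eps| .
\]
It is convenient to see \eqref{eq:intro_stat} as the case $\eps=0$ of \eqref{eq:intro_dyn}. To a solution we associate its shape, velocity and friction force,
\[
z^\eps:=\pi x^\eps,\qquad v^\eps:=\dot x^\eps,\qquad\sigma^\eps:=-\eps^2\M\dot v^\eps-\eps\V v^\eps-D_x\EE(t,x^\eps).
\]
By homogeneity, the inclusion $\sigma^\eps(t)\in\partial_v\RR(t,v^\eps(t))$ is equivalent to
\begin{equation}\label{eq:sub}
\scal{\sigma^\eps(t)}{w}\le\RR(t,w)\quad\text{for all }w\in X,\qquad\scal{\sigma^\eps(t)}{v^\eps(t)}=\RR(t,v^\eps(t)).
\end{equation}
For $\eps=0$ the force is continuous, so the inequality holds at every time.

\subsection*{Main results}

\begin{thm}[\textbf{Convergence}]\label{thm:A}
Assume \ref{E1}--\ref{E5} and \ref{R}, and let $x^\eps$ be dynamic solutions with $d_\eps\to0$. Every sequence $\eps\to0$ has a subsequence along which, for some quasistatic solution $x$, the following limits hold uniformly for $t\in[0,T]$:
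\begin{gather*}
x^\eps(t)\to x(t),\qquad\int_0^t\RR(\tau,\dot x^\eps)\dd\tau\to\int_0^t\RR(\tau,\dot x)\dd\tau,\\
\eps\dot x^\eps(t)\to0,\qquad\eps\int_0^t|\dot x^\eps|_\V^2\dd\tau\to0 .
\end{gather*}
\end{thm}

Quasistatic solutions are energetic solutions \cite[Section~5]{GR}. Thus Theorem~\ref{thm:A} contains the main theorem of \cite[Section~2]{GR}, and shows that its hypotheses (E6), (QE) and (R5) can be dropped.

To state the rates, we put $\nu:=\eps|\V|$ and
\begin{equation}\label{eq:rate}
r_\eps:=\begin{cases}\eps+\nu^{4/5}&\text{if }\dim Z=\dim X,\\ \eps^{2/3}+\nu^{1/2}&\text{if }\dim Z<\dim X.\end{cases}
\end{equation}

\begin{thm}[\textbf{Rates}]\label{thm:B}
Assume \ref{W} and \ref{R}. Then all quasistatic solutions $x$ starting from $x_0$ have the same shape $\pi x$. If also \ref{S} holds, there is a constant $C$, independent of $\eps$, $\V$, $x_0^\eps$ and $x_1^\eps$, such that whenever $r_\eps\le1$ and $d_\eps\le1$
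\begin{multline}\label{eq:main}
\|\pi x^\eps-\pi x\|_\infty+\max_{t\in[0,T]}\Big|\int_0^t\big(\RR(\tau,\dot x^\eps)-\RR(\tau,\dot x)\big)\dd\tau\Big|\\
+\eps\|\dot x^\eps\|_\infty+\eps\int_0^T|\dot x^\eps|^2_\V\dd\tau\le C\big(d_\eps+m(r_\eps)\big).
\end{multline}
In particular, if $\dot u$ has bounded variation, the left-hand side is $O(d_\eps+r_\eps)$.
\end{thm}

\begin{thm}[\textbf{Optimality}]\label{thm:C}
Let $\eps^\beta$ be any of the four entries of the table in Section~\ref{sec:intro}. There is a system in the corresponding class, independent of $\eps$, with $T=1$, $\M=\Id$, $\V$ symmetric, $K=X$, $\RR$ autonomous and
\[
\EE(t,x)=\tfrac12|\pi x-\ell(t)|^2,\qquad\ell\in C^\infty([0,1];Z),
\]
and there is $x_0$ satisfying \eqref{eq:stable0}, such that the dynamic solutions with $d_\eps=0$ satisfy
\[
\limsup_{\eps\to0}\ \frac{|\log\eps|^2}{\eps^\beta}\,\|\pi x^\eps-\pi x\|_\infty>0 .
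\]
\end{thm}

\begin{rmk}
In the coercive case \eqref{eq:main} controls the whole state. Otherwise only the shape can be estimated at this level of generality, because $x$ itself may fail to be unique \cite[Example~3.2]{Gid}. By \eqref{eq:sub}, $\dot x(t)$ minimizes $\RR(t,\cdot)$ on the fibre $\{\pi v=\pi\dot x(t)\}$. If these minimizers are unique for a.e.\ $t$, then under \ref{W} and \ref{R} the solution $x$ is unique, and by Theorem~\ref{thm:A} the whole family $x^\eps$ converges to it. We do not decide whether the shape is unique under \ref{E1}--\ref{E5} alone.
\end{rmk}

\section{Estimates for the dynamic problem}\label{sec:dyn}

We take the following facts from \cite[Section~3]{GR}. The energy balance is the equality in \eqref{eq:sub} integrated in time, and the bound follows from it by \ref{E4} and \ref{R}. Both arguments apply to $\eps=0$ as well.

\begin{prop}\label{prop:basic}
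Assume \ref{E1}--\ref{E5} and \ref{R}. For $\eps>0$ a dynamic solution exists for all initial data. For $\eps\ge0$, every solution satisfies, for $s\le t$,
\begin{equation}\label{eq:EB}
\Big[\frac{\eps^2}2|v^\eps|_\M^2+\EE(\cdot,x^\eps)\Big]_s^t+\int_s^t\big(\RR(\tau,v^\eps)+\eps|v^\eps|^2_\V\big)\dd\tau=\int_s^t\partial_t\EE(\tau,x^\eps)\dd\tau .
\end{equation}
If $d_\eps\le1$, then, with $C$ independent of $\eps$ and $\V$,
\begin{equation}\label{eq:bound}
\|x^\eps\|_\infty+\eps\|v^\eps\|_\infty+\|v^\eps\|_1\le C .
\end{equation}
\end{prop}

In the rest of this section and in the next one we assume \ref{W} and \ref{R}. We may then take $\Theta(r)=1+r$ and $\gamma=c|\dot u|$, so the constant in \eqref{eq:bound} does not depend on the length of the time interval. The letter $C$ stands for constants which are independent of $\eps$ and $\V$, and \emph{which depend on the load only through $u(0)$ and an upper bound for $\|\dot u\|_1$}.

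\begin{lemma}\label{lem:gronwall}
Let $P\ge0$ be a function on an interval with left endpoint $t_0\ge-\infty$, and let $A\ge0$. The curves below are locally absolutely continuous, with integrable derivatives.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $H(t)$ be symmetric operators on $Z$ with $\mu\Id\le H\le C\Id$ and $\|\dot H\|_1\le C$. If $P(t)+\int_{t_0}^t\scal{H\zeta}{\dot\zeta}\dd\tau\le A$ for all $t$, then
\[
\sup\,(P+|\zeta|^2)\le C\big(A+|\zeta(t_0)|^2\big).
\]
\item Let $q_i=(u_i,z_i)$, $i=1,2$, satisfy $\|q_i\|_\infty+\|\dot q_i\|_1\le C$ and $u_1(t_0)=u_2(t_0)$, and put $\zeta=z_1-z_2$. If $P(t)+\int_{t_0}^t\scal{D_zW(q_1)-D_zW(q_2)}{\dot\zeta}\dd\tau\le A$ for all $t$, then
\[
\sup\,(P+|\zeta|^2)\le C\big(A+|\zeta(t_0)|^2+\|\dot u_1-\dot u_2\|_1^2\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $2\scal{H\zeta}{\dot\zeta}=\frac{\mathrm d}{\mathrm dt}\scal{H\zeta}{\zeta}-\scal{\dot H\zeta}{\zeta}$ and use Gr\"onwall's lemma. For (ii), write $D_zW(q_1)-D_zW(q_2)=H\zeta+B(u_1-u_2)$, where $H$ and $B$ are the averages of $D_z^2W$ and $D_uD_zW$ over the segment $[q_2,q_1]$. They are bounded, and $|\dot H|+|\dot B|\le C(|\dot q_1|+|\dot q_2|)$. An integration by parts gives
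\[
\Big|\int_{t_0}^t\scal{B(u_1-u_2)}{\dot\zeta}\dd\tau\Big|\le C\|\dot u_1-\dot u_2\|_1\|\zeta\|_\infty .
\]
We add this quantity to $A$, apply (i), and conclude by Young's inequality.
\end{proof}

\begin{lemma}[\textbf{Stability}]\label{lem:stab}
Let $x_1,x_2$ be solutions for the same $\eps\ge0$, satisfying \eqref{eq:bound}, with loads $u_1,u_2$ such that $u_1(0)=u_2(0)$. Then $y=x_1-x_2$ satisfies
\[
\|\pi y\|_\infty+\eps\|\dot y\|_\infty+\Big(\eps\int_0^T|\dot y|_\V^2\dd\tau\Big)^{1/2}\le C\big(|\pi y(0)|+\eps|\dot y(0)|+\|\dot u_1-\dot u_2\|_1\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sub} we have $\scal{\sigma_1-\sigma_2}{\dot y}\ge0$. Integrating, we can apply Lemma~\ref{lem:gronwall}(ii) with $P(t)=\frac{\eps^2}2|\dot y(t)|_\M^2+\eps\int_0^t|\dot y|^2_\V\dd\tau$ and $A=P(0)$.
\end{proof}

In particular, dynamic solutions are unique, and so is the shape of quasistatic solutions. By the same lemma, it will be enough to prove the rates in the following situation.

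\subsection*{The regular framework}
We assume \ref{S}. The load is defined on $\R$, and $\dot u$ has bounded variation and vanishes outside $[0,T+1]$. We put
\[
\Lambda:=1+\Var(\dot u;\R),\qquad\text{so that}\qquad\|\dot u\|_\infty\le\Lambda,\quad\|\Delta_s\dot u\|_1\le\Lambda|s| .
\]
We extend $\RR(\cdot,v)$ by constants outside $[0,T]$. Then \ref{S} holds on $\R$, once $k$ is extended affinely and $\|\rho\|_\infty(|t|+|t-T|)$ is added to it. The measure $k''$ is finite, and for $s>0$
\begin{equation}\label{eq:k}
\begin{gathered}
\int_\R\big(k(t+s)-2k(t)+k(t-s)\big)\dd t=s^2k''(\R),\\
\int_\R\big(k(t+s)-k(t)-s\dot k(t)\big)\dd t=\frac{s^2}2k''(\R).
\end{gathered}
\end{equation}
For $\eps>0$, $x^\eps$ is the dynamic solution on $[0,+\infty)$ with data $(x_0,0)$. For $\eps=0$, $x^0$ is a quasistatic solution on $[0,T+1]$, continued as a constant for larger times. In both cases we set $x^\eps(t)=x_0$ for $t<0$. By \eqref{eq:stable0} these are solutions on the whole of $\R$, and \eqref{eq:bound} holds on $\R$.

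For $i,j\in\{0,\eps\}$ we introduce the \emph{gaps}
\begin{equation}\label{eq:gap}
\GG^{ij}(t,s):=\RR(s,v^i(t))-\scal{\sigma^j(s)}{v^i(t)} .
\end{equation}
By \eqref{eq:sub}, they are finite and nonnegative for $t,s$ outside a null set.

\begin{prop}\label{prop:gap}
In the regular framework, let $\eps\ge0$. If $\eps=0$, suppose that $v^0$ is bounded. Then
\[
\|v^\eps\|_\infty+\eps\|\dot v^\eps\|_\infty\le C\Lambda,\qquad\int_\R\GG^{\eps\eps}(t,t+s)\dd t\le C\Lambda^2s^2\quad\text{for all }s\in\R,
\]
where the term $\eps\dot v^\eps$ is absent if $\eps=0$.
\end{prop}
\begin{proof}
We omit the superscripts. The number $N:=\|v\|_\infty$ is finite, by \eqref{eq:bound} or by assumption. Fix $s>0$ and put $\varrho(t):=\RR(t,v(t))-\RR(t-s,v(t))$, so that $|\varrho|\le CNs$. The equality in \eqref{eq:sub} gives, for a.e.\ $t$,
\begin{align*}
\scal{\Delta_s\sigma(t)}{\Delta_sv(t)}={}&\GG(t,t+s)+\GG(t+s,t)+\varrho(t+s)-\varrho(t)\\
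&-\big[\RR(t+s,v(t))-2\RR(t,v(t))+\RR(t-s,v(t))\big].
\end{align*}
All the terms vanish for $t<-s$. We integrate over $(-s,\tau)$. The terms in $\varrho$ contribute $\int_\tau^{\tau+s}\varrho\dd t\ge-CNs^2$. By \ref{S} and \eqref{eq:k}, the integral of the square bracket is at most $CNs^2$. On the other hand,
\[
-\scal{\Delta_s\sigma}{\Delta_sv}=\frac{\eps^2}2\frac{\mathrm d}{\mathrm dt}|\Delta_sv|_\M^2+\eps|\Delta_sv|^2_\V+\scal{\Delta_s[D_zW(u,z)]}{\Delta_s\dot z}.
\]
Hence Lemma~\ref{lem:gronwall}(ii), with $t_0=-s$ and $A=CNs^2$, yields for every $\tau$
\begin{equation}\label{eq:second}
\eps^2|\Delta_sv(\tau)|^2+|\Delta_sz(\tau)|^2+\int_{-\infty}^\tau\big(\GG(t,t+s)+\GG(t+s,t)\big)\dd t\le C(N+\Lambda^2)s^2 .
\end{equation}
In particular $\eps|\dot v|+|\dot z|\le C(N+\Lambda^2)^{1/2}$ a.e. Since $\eps|v|\le C$ by \eqref{eq:bound}, we get
\[
\alpha_*|v|\le\RR(t,v)=\scal{\sigma}{v}\le C\eps^2|\dot v||v|+C|\dot z|\le C(N+\Lambda^2)^{1/2}.
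\]
Thus $N\le C\Lambda$, and \eqref{eq:second} gives all the assertions. The term $\GG(t+s,t)$ takes care of negative shifts.
\end{proof}

\section{Time regularity for the quasistatic problem}\label{sec:quasi}

We remain in the regular framework and show that the quasistatic shape velocity has half a derivative in $L^2$.

\begin{prop}\label{prop:besov}
We have $\|v^0\|_\infty\le C\Lambda$, so that Proposition~\ref{prop:gap} applies to $x^0$. Moreover,
\begin{equation}\label{eq:besov}
\|\Delta_s\dot z^0\|_2\le C\Lambda|s|^{1/2}\qquad\text{for all }s\in\R .
\end{equation}
\end{prop}
\begin{proof}
We omit the superscripts. The force is absolutely continuous, with
\[
\dot\sigma=-\pi^*(H\dot z+F),\qquad H:=D^2_zW(u,z),\qquad F:=D_uD_zW(u,z)\,\dot u .
\]
For a.e.\ $t$ and all $s$, \eqref{eq:sub} gives
\[
\scal{\sigma(s)-\sigma(t)}{v(t)}\le\RR(s,v(t))-\RR(t,v(t))\le C|s-t||v(t)| .
\]
Letting $s\to t$ from both sides, we obtain $|\scal{\dot\sigma}{v}|\le C|v|$, and hence $\mu|\dot z|^2\le C\Lambda|\dot z|+C|v|$. Also $\alpha_*|v|\le\scal{\sigma}{v}\le C|\dot z|$. Therefore $|v|\le C\Lambda$. It follows that $|\dot H|\le C\Lambda$, $\Var(F;\R)\le C\Lambda$ and $\|\dot z\|_2^2\le C\Lambda$.

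Now fix a time $t$ at which \eqref{eq:sub} holds and $\sigma$ and $k$ are differentiable. The concave function $s\mapsto\RR(s,v(t))-k(s)|v(t)|$ lies above
\[
g(s):=\scal{\sigma(s)}{v(t)}-k(s)|v(t)|
\]
and touches it at $s=t$. A supporting line of the former at $t$ is therefore tangent to $g$, and so $g(t+h)\le g(t)+h\dot g(t)$ for $h>0$. In other words,
\[
\int_0^h\scal{\Delta_s\dot\sigma(t)}{v(t)}\dd s\le|v(t)|\big(k(t+h)-k(t)-h\dot k(t)\big).
\]
By \eqref{eq:k}, the integral in $t$ of the right-hand side is at most $C\Lambda h^2$. For the left-hand side we use the identity
\[
\scal{\Delta_s\dot\sigma}{v}=\tfrac12\scal{H(\cdot+s)\Delta_s\dot z}{\Delta_s\dot z}-\tfrac12\Delta_s\scal{H\dot z}{\dot z}-\tfrac12\scal{(\Delta_sH)\dot z}{\dot z}-\scal{\Delta_sF}{\dot z}.
\]
The second term has zero integral over $\R$, and the last two have $L^1$ norm at most $C\Lambda^2s$. We conclude that
\[
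\int_0^h\|\Delta_s\dot z\|_2^2\dd s\le C\Lambda^2h^2 .
\]
To obtain \eqref{eq:besov}, average the inequality $\|\Delta_h\dot z\|_2^2\le2\|\Delta_s\dot z\|_2^2+2\|\Delta_{h-s}\dot z\|_2^2$ over $s\in(0,h)$.
\end{proof}

\section{Quasistatic limit}\label{sec:limit}

\subsection{Convergence under the basic hypotheses}
Here we use only \ref{E1}--\ref{E5}, \ref{R} and Proposition~\ref{prop:basic}. The compactness step is that of \cite{GR}. We then prove absolute continuity of the limit directly, which makes a lower bound on the energy unnecessary. The geometric condition on $K$ is avoided by estimating the \emph{relative} variation of $\RR$ in time.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: compactness.} By \eqref{eq:bound} and Helly's theorem, along a subsequence $x^\eps$ converges pointwise to some $x\in BV([0,T];X)$ with $x(0)=x_0$. Since $\eps\|v^\eps\|_1\to0$, we may also assume that $\eps v^\eps\to0$ a.e. Put $z=\pi x$ and $\xi(t)=-D_x\EE(t,x(t))$. We integrate the inequality in \eqref{eq:sub} over $(s,t)$, for fixed $w\in K$. The inertial and viscous terms tend to zero by \eqref{eq:bound}, so
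\[
\int_s^t\big(\RR(\tau,w)-\scal{\xi(\tau)}{w}\big)\dd\tau\ge0 .
\]
Hence, at each continuity point $s$ of $x$,
\begin{equation}\label{eq:stable}
\scal{\xi(s)}{w}\le\RR(s,w)\qquad\text{for all }w\in X .
\end{equation}
Let $S$ be the set of times $s$ at which \eqref{eq:stable} holds and $\eps v^\eps(s)\to0$. It has full measure and contains $0$.

\emph{Step 2: the shape is absolutely continuous.} Let $s\in S$ and $t\ge s$, and put $\theta:=\min\{1,\alpha_*^{-1}\int_s^t\rho\dd\tau\}$. By \ref{R}, we have $\RR(\tau,w)\ge(1-\theta)\RR(s,w)$ for $\tau\in[s,t]$ and $w\in K$. Jensen's inequality and a passage to the limit in \eqref{eq:EB} give $x(t)-x(s)\in K$ and
\begin{equation}\label{eq:ineq}
(1-\theta)\RR(s,x(t)-x(s))\le\EE(s,x(s))-\EE(t,x(t))+\int_s^t\partial_t\EE(\tau,x(\tau))\dd\tau .
\end{equation}
By \eqref{eq:stable}, the left-hand side is at least $(1-\theta)\scal{\xi(s)}{x(t)-x(s)}$. On the right we write $\EE(t,x(t))=\EE(s,x(t))+\int_s^t\partial_t\EE(\tau,x(t))\dd\tau$. By \ref{E2} and \ref{E5}, the right-hand side is at most
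\[
\scal{\xi(s)}{x(t)-x(s)}-\frac\mu2|z(t)-z(s)|^2+\int_s^t\eta(\tau)|z(t)-z(\tau)|\dd\tau .
\]
Since $\xi(s)=-\pi^*D_z\Esh(s,z(s))$, we have $|\scal{\xi(s)}{x(t)-x(s)}|\le C|z(t)-z(s)|$. Therefore
\[
\frac\mu2|z(t)-z(s)|^2\le C|z(t)-z(s)|\int_s^t\rho\dd\tau+\int_s^t\eta(\tau)|z(t)-z(\tau)|\dd\tau .
\]
We apply this with any $s'\in S\cap[s,t]$ in place of $s$, and take the supremum over $s'$. As $S$ has full measure, we find
\[
|z(t)-z(s)|\le C\int_s^t(\rho+\eta)\dd\tau .
\]
This extends to $s\notin S$ by the triangle inequality, using points of $S$ which increase to $s$. So $z$ is absolutely continuous, $\xi$ is continuous, and \eqref{eq:stable} holds at all times.

\emph{Step 3: the limit is a quasistatic solution.} By the chain rule, the right-hand side of \eqref{eq:ineq} equals $\int_s^tp\dd\tau$, where $p:=-\scal{D_z\Esh(\cdot,z)}{\dot z}\in L^1(0,T)$. If $t-s$ is so small that $\theta\le1/2$, we get
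\[
\alpha_*|x(t)-x(s)|\le2\int_s^t|p|\dd\tau ,
\]
first for $s\in S$ and then, as before, for all $s$. Thus $x$ is absolutely continuous and $p=\scal{\xi}{\dot x}$. We divide \eqref{eq:ineq} by $t-s$ and let $t\searrow s$. By lower semicontinuity, $\RR(s,\dot x(s))\le\scal{\xi(s)}{\dot x(s)}$ for a.e.\ $s$. Together with \eqref{eq:stable}, this is \eqref{eq:intro_stat}.

\emph{Step 4: uniform convergence.} Put $\Psi^\eps(t)=\int_0^t\RR(\tau,v^\eps)\dd\tau$ and $\Psi(t)=\int_0^t\RR(\tau,\dot x)\dd\tau$. Approximating $\xi$ uniformly by step functions and using \eqref{eq:bound}, we see that
\[
\Psi^\eps(t)\ge\int_0^t\scal{\xi}{v^\eps}\dd\tau\to\int_0^t\scal{\xi}{\dot x}\dd\tau=\Psi(t).
\]
The balances \eqref{eq:EB} for $x^\eps$ and for $x$ give
\begin{equation}\label{eq:sum}
\frac{\eps^2}2|v^\eps(t)|^2_\M+\eps\int_0^t|v^\eps|_\V^2\dd\tau+\Psi^\eps(t)\to\Psi(t).
\end{equation}
Hence $\Psi^\eps\to\Psi$ pointwise. The convergence is uniform, because these functions are monotone and $\Psi$ is continuous. Since $\alpha_*|x^\eps(t)-x^\eps(s)|\le|\Psi^\eps(t)-\Psi^\eps(s)|$, the sequence $x^\eps$ is equicontinuous, so it converges uniformly. Then \eqref{eq:sum} is uniform too, and the last two limits follow.
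\end{proof}

\subsection{The error estimate}
Fix a nonnegative Schwartz function $\varphi^0$ with integral one and Fourier transform supported in $[-1,1]$. Put
\[
\varphi:=\varphi^0*\tfrac12e^{-|\cdot|},\qquad\psi:=\varphi+\dot\varphi .
\]
Both are Schwartz functions with integral one and Fourier transform supported in $[-1,1]$. Both are nonnegative, because $|\dot\varphi|\le\varphi$. We write $\varphi_h=h^{-1}\varphi(\cdot/h)$ and $\psi_h=h^{-1}\psi(\cdot/h)$, so that $\psi_h=\varphi_h+h\dot\varphi_h$.

\begin{prop}\label{prop:rate}
In the regular framework, if $r_\eps\le1$ then $\|z^\eps-z^0\|_\infty\le C\Lambda r_\eps$.
\end{prop}
\begin{proof}
Put
\[
y=x^\eps-x^0,\qquad w=\dot y,\qquad\zeta=\pi y,\qquad\Sigma=\sigma^\eps-\sigma^0,\qquad e=\|\zeta\|_\infty .
\]
Let $h\in(0,1]$, and let a bar denote convolution with $\varphi_h$. Recall that $\|v^\eps\|_\infty+\|v^0\|_\infty\le C\Lambda$ and $\|\bar w\|_1\le C$.

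\emph{Step 1: an averaged monotonicity inequality.} In the following combination of the gaps \eqref{eq:gap}, the terms containing $\RR$ cancel:
\[
\scal{\Sigma(s)}{w(t)}=\big(\GG^{\eps0}+\GG^{0\eps}-\GG^{\eps\eps}-\GG^{00}\big)(t,s)\ge-\big(\GG^{\eps\eps}+\GG^{00}\big)(t,s).
\]
As the kernels are nonnegative, Proposition~\ref{prop:gap} gives for every $\tau$
\begin{equation}\label{eq:avg}
-\int_{-\infty}^\tau\scal{\psi_h*\Sigma}{\bar w}\dd t\le C\Lambda^2\iint_{\R^2}\psi_h(a)\varphi_h(b)(a-b)^2\dd a\dd b\le C\Lambda^2h^2 .
\end{equation}
We have
\[
-\Sigma=\pi^*H\zeta+\eps^2\M\dot v^\eps+\eps\V v^\eps,\qquad H:=\int_0^1D_z^2W(u,z^0+\lambda\zeta)\dd\lambda .
\]
Here $\|\dot H\|_1\le C$ and $\|\dot H\|_\infty\le C\Lambda$. The second bound implies
\[
\big|\psi_h*(H\zeta)-H(\bar\zeta+h\pi\bar w)\big|\le C\Lambda he .
\]
Let us define
\[
I:=\eps^2\sup_\tau\Big|\int_{-\infty}^\tau\scal{\M\dot\psi_h*v^\eps}{\bar w}\dd t\Big|,\qquad
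J:=\eps\sup_\tau\Big|\int_{-\infty}^\tau\scal{\V\psi_h*v^\eps}{\bar w}\dd t\Big| .
\]
Then \eqref{eq:avg} yields
\[
\int_{-\infty}^\tau\scal{H\bar\zeta}{\pi\bar w}\dd t+\mu h\int_{-\infty}^\tau|\pi\bar w|^2\dd t\le C(\Lambda^2h^2+\Lambda he)+I+J .
\]
Since $\pi\bar w$ is the derivative of $\bar\zeta$, and $\bar\zeta(-\infty)=0$, we can apply Lemma~\ref{lem:gronwall}(i). Using also $e\le\|\bar\zeta\|_\infty+C\Lambda h$ and Young's inequality, we arrive at
\begin{equation}\label{eq:key}
e^2+h\|\pi\bar w\|_2^2\le C\big(\Lambda^2h^2+I+J\big).
\end{equation}

\emph{Step 2: the noncoercive case.} The bounds on $\|v^\eps\|_\infty$ and $\|\bar w\|_1$ give $I\le C\Lambda\eps^2/h$ and $J\le C\Lambda\nu$. Choosing $h=\eps^{2/3}$, we obtain $e\le C\Lambda(\eps^{2/3}+\nu^{1/2})$.

\emph{Step 3: the coercive case.} Now $\pi$ is invertible. Thus \eqref{eq:key} controls $Q:=\|\bar w\|_2$, we have $\|\bar y\|_\infty\le Ce$, and \eqref{eq:besov} holds for $v^0$. As $v^0$ vanishes outside $[0,T+1]$, we also have $\|\Delta_sv^0\|_1\le C\Lambda|s|^{1/2}$. The derivatives of the kernels have zero mean. Minkowski's inequality therefore gives, with $\delta:=h^{1/2}\ge h$,
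\begin{gather*}
\|\dot\psi_h*v^0\|_2\le C\Lambda h^{-1/2},\qquad\|\dot\varphi_\delta*v^0\|_1\le C\Lambda h^{-1/4},\\
\|\psi_h*v^0-\varphi_\delta*v^0\|_2\le C\Lambda h^{1/4}.
\end{gather*}
The Fourier transform of $\bar w$ is supported in $[-1/h,1/h]$, and $\psi_h*w=\bar w+h\dot{\bar w}$. By Plancherel's theorem,
\[
\|\psi_h*w\|_2\le2Q,\qquad\|\dot\psi_h*w\|_2\le2Q/h .
\]
Writing $v^\eps=w+v^0$, we deduce
\[
I\le C\eps^2\big(h^{-1}Q^2+\Lambda h^{-1/2}Q\big).
\]
To estimate $J$, we split
\[
\psi_h*v^\eps=\psi_h*w+(\psi_h*v^0-\varphi_\delta*v^0)+\varphi_\delta*v^0 .
\]
For the first two terms we use the Cauchy--Schwarz inequality. For the third we integrate by parts, recalling that $\bar w=\dot{\bar y}$. This gives
\[
J\le C\nu\big(Q^2+\Lambda h^{1/4}Q+\Lambda h^{-1/4}e\big).
\]
We insert these bounds in \eqref{eq:key}. By Young's inequality,
\[
e^2+hQ^2\le C_0\Big(\frac{\eps^2}{h^2}+\frac\nu h\Big)hQ^2+C_0\Lambda^2\Big(h^2+\frac{\eps^4}{h^2}+\frac{\nu^2}{h^{1/2}}\Big),
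\]
where $C_0\ge1$ does not depend on $h$. Choose $h=2C_0r_\eps$. If this exceeds $1$, the claim is trivial by \eqref{eq:bound}. Otherwise, since $\eps\le r_\eps$ and $\nu\le\nu^{4/5}\le r_\eps$, the first term on the right is at most $hQ^2$. The second is at most $3C_0\Lambda^2h^2$, because $\nu^2\le h^{5/2}$. Hence $e\le C\Lambda r_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Uniqueness of the shape follows from Lemma~\ref{lem:stab}. Let $r=r_\eps$ and define $\tilde u(t):=\frac1r\int_{t-r}^tu\dd\tau$. Then $\tilde u(0)=u(0)$, the derivative of $\tilde u$ vanishes outside $[0,T+1]$, and
\[
\|\dot{\tilde u}\|_1\le\|\dot u\|_1,\qquad\|\dot{\tilde u}-\dot u\|_1\le m(r),\qquad\Lambda:=1+\|\ddot{\tilde u}\|_1\le\frac{m(r)}r .
\]
So $\tilde u$ fits the regular framework. Let $\tilde x^\eps$ and $\tilde x^0$ be the corresponding solutions, which exist by Proposition~\ref{prop:basic} and Theorem~\ref{thm:A}. By Propositions~\ref{prop:gap} and~\ref{prop:rate}, and since $\eps,\nu\le r$,
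\[
\|\pi\tilde x^\eps-\pi\tilde x^0\|_\infty+\eps\|\dot{\tilde x}^\eps\|_\infty+\eps\int_0^T|\dot{\tilde x}^\eps|_\V^2\dd\tau\le C\Lambda(r+\eps+\nu)\le Cm(r).
\]
We now apply Lemma~\ref{lem:stab} to the pairs $(x^\eps,\tilde x^\eps)$ and $(x,\tilde x^0)$. As $d_\eps+m(r)\le C$, this bounds the first, third and fourth terms of \eqref{eq:main}. To bound the second, we subtract the balances \eqref{eq:EB} for $x^\eps$ and $x$, and use that $W$ and $D_uW$ are locally Lipschitz.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Soft crawlers}
In the model of \cite{Gid,GR} we have $X=\R^N$, $\pi x=(x_{i+1}-x_i)_{i<N}$ and
\begin{gather*}
W(u,z)=\sum_{i<N}\Big(\frac{k_i}2(z_i-u_i)^2+\frac{\beta_i}4(z_i-u_i)^4\Big),\\
\Rfin(t,v)=\sum_{i\le N}\big(\mu_i^+(t)v_i^++\mu_i^-(t)v_i^-\big),
\end{gather*}
where $k_i>0$, $\beta_i\ge0$, $\mu_i^\pm(t)>0$, and $v_i^\pm$ are the positive and negative parts of $v_i$. If the inputs $u_i$ and $\mu_i^\pm$ are absolutely continuous, then \ref{W} and \ref{R} hold for any cone $K$. If their derivatives have bounded variation, as for piecewise affine gaits, then \ref{S} holds too. For $d_\eps=O(\eps)$, the errors in the shape and in the dissipated energy are then $O(\eps^{2/3})$ without viscosity and $O(\eps^{1/2})$ with it. We do not claim that these orders are optimal for this particular polyhedral $\RR$.

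\subsection{The play operator and the exponent $1$}
Let $X=Z=\R$, $\M=1$, $\V=0$, $\RR(v)=|v|$ and $\EE(t,x)=\frac12(x-t-1)^2$, as in \cite[Section~6]{GR}. For $x_0=0$ and $d_\eps=0$, the solutions are $x(t)=t$ and $x^\eps(t)=t-\eps\sin(t/\eps)$. This proves Theorem~\ref{thm:C} for $\beta=1$.

\subsection{A construction of slowly converging systems}
For the other exponents, we first prescribe a quasistatic motion and a sequence of approximate dynamic motions, together with their friction forces. Only afterwards do we define $\RR$, as the support function of the convex hull of these forces.

Let $X=\R^2\times\C^2$, with points $(x_1,x_2,p,q)$ and the real scalar product. For $\iota\in\{0,1\}$, let $\pi$ be the orthogonal projection $(x_1,x_2,p,q)\mapsto(x_1,x_2,\iota p,q)$, and let $Z$ be its range. The energy will be coercive exactly when $\iota=1$. For $n\ge n_0$, with $n_0$ large, put
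\begin{gather*}
l_n=8^{-n},\qquad\eps_n=e^{-1/l_n},\\
I_n=[3l_n,4l_n],\qquad I_n'=[2l_n,5l_n],\qquad I_n''=[l_n,6l_n].
\end{gather*}
The intervals $I_n''$ are disjoint. We drop the index $n$ from scalar parameters, and asymptotic notation refers to $n\to\infty$. Note that $l=1/|\log\eps|$.

Given a Lipschitz function $p\colon[0,1]\to\C$ with $p(0)=0$ and $|\dot p|\le1$, we define
\[
y(t)=(t,t^2,p(t),0),\qquad\xi(t)=\Big(2-t^2+\iota\int_0^t|\dot p|^2\dd\tau,\ t,\ -\iota p(t),\ 0\Big),
\]
and $\ell=\pi y+\xi$, $x_0=y(0)$. Then $\xi=-D_x\EE(t,y)$, $|\dot y|\le3$ and $\scal{\xi}{\dot y}\ge1$. We require that
\begin{equation}\label{C0}
\scal{\xi(s)-\xi(t)}{\dot y(t)}=-(s-t)^2+\iota\int_t^s\scal{\dot p(\tau)}{\dot p(\tau)-\dot p(t)}\dd\tau\le-\tfrac12(s-t)^2 .
\end{equation}
If $\iota=0$, this is automatic and $\ell$ is a polynomial.

Next, given $b=b_n>0$, we put $\kappa=b^2/l$ and
\[
f(t)=b\Big(1+\frac{t-3l}{2l}\Big),\qquad t\in I_n .
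\]
Thus $f$ grows from $b$ to $\frac32b$, with $f\dot f\le\frac34\kappa$ and $\dot f^2=\kappa/(4l)$. On $I_n$ we consider a smooth curve
\[
y_n(t)=(t-\theta,t^2,p_n(t),q_n(t)),\qquad|q_n|=f,\qquad|\dot y_n|\le3,
\]
where $\theta=\theta_n$ is a constant and $p_n=p$ if $\iota=1$. The friction force needed to produce this motion is
\[
\xi_n:=-\eps^2\ddot y_n-\eps\V\dot y_n-D_x\EE(t,y_n)=\xi+\Sigma_n,
\]
where
\[
\Sigma_n=(\theta,0,0,-q_n)-\eps\V\dot y_n-\eps^2\ddot y_n .
\]

\begin{lemma}\label{lem:construction}
Assume \eqref{C0}, $\eps+|\theta|=o(b)$ and $\|\Sigma_n\|_\infty=o(l^2)$. Assume also that, for large $n$ and all $s\in I_n$,
\begin{align}
\scal{\Sigma_n(s)}{\dot y(t)}&\le\tfrac12(s-t)^2&&\text{for }t\in I_n',\label{C1}\\
\scal{\Sigma_n(s)}{\dot y_n(s)}&\ge0,\label{C2}\\
\scal{\Sigma_n(s)-\Sigma_n(t)}{\dot y_n(t)}&\le\tfrac12(s-t)^2+\eta_n&&\text{for }t\in I_n,\label{C3}
\end{align}
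where $0\le\eta_n=o(\kappa)$. Suppose that $\ell$ is smooth and $n_0$ is large. Then there is a finite autonomous potential $\RR$ satisfying \ref{R} for which $y$ is a quasistatic solution, and for which the dynamic solutions with data $(x_0,0)$ satisfy $\|\pi x^{\eps_n}-\pi y\|_\infty\ge b_n/5$ for large $n$.
\end{lemma}
\begin{proof}
Take $n_0$ so large that \eqref{C1}--\eqref{C3} hold and $\|\Sigma_n\|_\infty\le l_n^2/12$ for all $n\ge n_0$. Then \eqref{C1} holds also for $t\notin I_n'$, since in that case $|s-t|\ge l_n$. Let
\[
\mathcal C:=\{|\sigma|\le1/3\}\cup\xi([0,1])\cup\bigcup_{n\ge n_0}\xi_n(I_n),\qquad\RR(v):=\sup_{\sigma\in\mathcal C}\scal{\sigma}{v}.
\]
The set $\mathcal C$ is bounded, so $\RR$ satisfies \ref{R} with $K=X$, and $\mathcal C\subseteq\partial\RR(0)$.

For a.e.\ $t$ we have $\scal{\sigma-\xi(t)}{\dot y(t)}\le0$ for all $\sigma\in\mathcal C$. For the ball this follows from $|\dot y|\le3$ and $\scal{\xi}{\dot y}\ge1$. For the other points it follows from \eqref{C0} and \eqref{C1}. Hence $\xi(t)\in\partial\RR(\dot y(t))$, so $y$ is a quasistatic solution, and \eqref{eq:stable0} holds.

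We claim that
\begin{equation}\label{eq:approx}
\RR(\dot y_n(t))\le\scal{\xi_n(t)}{\dot y_n(t)}+\eta_n\qquad\text{for }t\in I_n .
\end{equation}
Observe that $\dot y_n(t)-\dot y(t)$ is orthogonal to every $\xi(s)$. By \eqref{C2} we then have $\scal{\xi_n}{\dot y_n}\ge1$, which settles the ball. By \eqref{C0} and \eqref{C2}, $\scal{\xi(s)-\xi_n(t)}{\dot y_n(t)}\le0$ for all $s$. Finally, for $s\in I_j$,
\[
\scal{\xi_j(s)-\xi_n(t)}{\dot y_n(t)}\le-\tfrac12(s-t)^2+\scal{\Sigma_j(s)-\Sigma_n(t)}{\dot y_n(t)} .
\]
If $j=n$, this is at most $\eta_n$ by \eqref{C3}. If $j\ne n$, it is nonpositive, because $|s-t|\ge\max\{l_j,l_n\}$. This proves \eqref{eq:approx}.

Let $\eps=\eps_n$. From $\xi_n\in\partial\RR(0)$, \eqref{eq:sub} and \eqref{eq:approx} we get $\scal{\sigma^\eps-\xi_n}{\dot x^\eps-\dot y_n}\ge-\eta_n$ on $I_n$. Therefore the function
\[
\mathcal N:=\big(|\pi x^\eps-\pi y_n|^2+\eps^2|\dot x^\eps-\dot y_n|^2\big)^{1/2}
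\]
satisfies $\frac{\mathrm d}{\mathrm dt}\mathcal N^2\le2\eta_n$. Since $l\eta_n=o(b^2)$, we obtain $\mathcal N(4l)\le\mathcal N(3l)+o(b)$.

Put $e=\|\pi x^\eps-\pi y\|_\infty$. By Proposition~\ref{prop:gap}, $\dot x^\eps$ is bounded uniformly in $\eps$. Hence $\mathcal N(3l)\le e+b+|\theta|+C\eps$, whereas $\mathcal N(4l)\ge\frac32b-e$. It follows that $2e\ge\frac12b-o(b)$.
\end{proof}

It remains to choose the parameters. In the three cases below we have $b\ge\frac12l^2\eps^\beta$, so Lemma~\ref{lem:construction} completes the proof of Theorem~\ref{thm:C}. In each case the conditions $|\dot y_n|\le3$, $\eps+|\theta|=o(b)$ and $\|\Sigma_n\|_\infty=O(b)=o(l^2)$ can be read off the formulas, and so can $\kappa^2/l^2=o(\kappa)$. We check \eqref{C0}--\eqref{C3}.

\subsection{The exponent $1/2$}
Take $\iota=0$, $\V(x_1,x_2,p,q)=(0,0,p,0)$ and
\[
p(t)=t,\qquad p_n(t)=t/2,\qquad q_n=f,\qquad\theta=\eps/2,\qquad b=\tfrac12(l\eps)^{1/2}.
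\]
Then $\kappa=\eps/4$ and $\Sigma_n=(\eps/2,-2\eps^2,-\eps/2,-f)$. For large $n$,
\begin{gather*}
\scal{\Sigma_n(s)}{\dot y(t)}=-4\eps^2t\le0,\qquad\scal{\Sigma_n}{\dot y_n}\ge\kappa-4\eps^2-\tfrac34\kappa\ge0,\\
\scal{\Sigma_n(s)-\Sigma_n(t)}{\dot y_n(t)}=-\dot f^2(s-t)\le\tfrac12(s-t)^2+\dot f^4 ,
\end{gather*}
and $\dot f^4=o(\kappa)$.

\subsection{The exponent $2/3$}
Take $\iota=0$, $\V=0$ and
\[
\omega=l\eps^{-2/3},\qquad b=l\eps^{2/3},\qquad\theta=\kappa .
\]
Then $\kappa=\eps^2\omega$ and $\kappa\omega^2=l^3$. Let $\dot p=e^{i\omega_nt}$ on $I_n''$, and $\dot p=0$ outside these intervals. Let $\dot p_n=-ie^{i\omega t}$ and $q_n=f$, so that the dynamic translation lags by a quarter of a period. We have
\[
\Sigma_n(t)=(\kappa,-2\eps^2,-\kappa e^{i\omega t},-f(t)).
\]
For large $n$, with $s$ and $t$ as in Lemma~\ref{lem:construction},
\begin{gather*}
\scal{\Sigma_n(s)}{\dot y(t)}\le\kappa\big(1-\cos\omega(s-t)\big)\le\tfrac12l^3(s-t)^2,\\
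\scal{\Sigma_n}{\dot y_n}\ge\kappa-4\eps^2-\tfrac34\kappa\ge0,\\
\scal{\Sigma_n(s)-\Sigma_n(t)}{\dot y_n(t)}\le(\kappa\omega+\dot f^2)|s-t|\le\tfrac12(s-t)^2+l^3\kappa+\dot f^4 .
\end{gather*}
These are \eqref{C1}--\eqref{C3}.

\subsection{The exponent $4/5$}
Take $\iota=1$, $\V(x_1,x_2,p,q)=(0,0,p+q,p+q)$ and
\[
\omega=\eps^{-2/5},\qquad a=l\eps^{1/5},\qquad b=\tfrac12l^2\eps^{4/5},\qquad\theta=\eps a^2-\tfrac{25}8\kappa .
\]
Then $\kappa=\frac14l^3\eps^{8/5}$, $\eps a\omega b=2\kappa$ and $a^2\omega=l^2$. Fix $\phi\in C_c^\infty(1,6)$ with $\phi=1$ on $[2,5]$, and set
\[
p(t)=-i\,\frac a\omega\,\phi(t/l)\,e^{i\omega t}\quad\text{on }I_n'',\qquad p=0\quad\text{outside these intervals}.
\]
On $I_n''$ we have $|\dot p|^2=a^2\phi(t/l)^2+\big(a\phi'(t/l)/(\omega l)\big)^2$. Since $a$ decays faster than any power of $l$, the load $\ell$ is smooth on $[0,1]$.

Moreover, $|\dot p|\le Ca$ and $|\ddot p|\le Ca\omega$ on $I_n''$, and $\dot p$ vanishes at the endpoints of this interval. Hence, for all $\tau,t\in[0,1]$,
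\[
2\big|\scal{\dot p(\tau)}{\dot p(\tau)-\dot p(t)}\big|\le\big||\dot p(\tau)|^2-|\dot p(t)|^2\big|+|\dot p(\tau)-\dot p(t)|^2\le Cl_{n_0}^2|\tau-t| .
\]
This gives \eqref{C0} for large $n_0$.

On $I_n'$ we have $\dot p=ae^{i\omega t}$. We choose $q_n=ife^{i\omega t}$, a rotation which the viscous coupling with $p$ drives in resonance. Put
\[
U:=\dot p+\dot q_n=(a-\omega f+i\dot f)\,e^{i\omega t}.
\]
For large $n$ we have $0\le\omega f\le a$, and $2\kappa\le\eps a\omega f\le3\kappa$. The inertial force is $O(\eps^2a\omega)=O(\eps^{9/5})=o(\kappa)$, so that
\[
\Sigma_n=(\theta,\,0,\,-\eps U,\,-q_n-\eps U)+o(\kappa).
\]
The quantities $\eps a\dot f$, $\eps\omega^2f^2$ and $\eps\dot f^2$ are also $o(\kappa)$, and $\eps a^2\omega^2\to0$. For $s\in I_n$ and $t\in I_n'$ we thus find
\begin{align*}
\scal{\Sigma_n(s)}{\dot y(t)}&=\theta-\eps a\big(a-\omega f(s)\big)\cos\omega(s-t)+o(\kappa)\\
&\le-\tfrac{25}8\kappa+3\kappa+\tfrac12\eps a^2\omega^2(s-t)^2+o(\kappa),
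\end{align*}
which gives \eqref{C1}. Next,
\[
\scal{\Sigma_n}{\dot y_n}=\theta-\eps|U|^2-f\dot f+o(\kappa)\ge-\tfrac{25}8\kappa+4\kappa-\tfrac34\kappa+o(\kappa)=\tfrac18\kappa+o(\kappa),
\]
which gives \eqref{C2}. Finally, for $s,t\in I_n$,
\begin{multline*}
\scal{\Sigma_n(s)-\Sigma_n(t)}{\dot y_n(t)}=\frac\eps2\Big(|U(s)-U(t)|^2+|U(t)|^2-|U(s)|^2\Big)\\
-\scal{q_n(s)-q_n(t)}{\dot q_n(t)}+o(\kappa).
\end{multline*}
We have $|\dot U|\le Ca\omega$ and $|\dot q_n|\le C\omega b$, while $\frac\eps2\big|\frac{\mathrm d}{\mathrm dt}|U|^2\big|\le\eps a\omega\dot f=\kappa/l$. For large $n$, the last expression is therefore at most
\[
\tfrac14(s-t)^2+\Big(\frac\kappa l+C\omega^2b^2\Big)|s-t|+o(\kappa)\le\tfrac12(s-t)^2+C\Big(\frac{\kappa^2}{l^2}+\omega^4b^4\Big)+o(\kappa).
\]
Since $\omega^4b^4=\frac14l^5\kappa$, we obtain \eqref{C3}. The proof of Theorem~\ref{thm:C} is complete.

\end{document}
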